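# The Lévy–Itô decomposition of cylindrical Lévy processes, and sharp well-posedness of the equations they drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cylindrical Lévy processes are generally regarded as having no Lévy–Itô decomposition. We prove that on a Hilbert space every one of them has one: it is the independent sum of a drift, a weakly square-integrable cylindrical Lévy martingale and a cylindrical compound Poisson process. It also becomes a weakly square-integrable cylindrical Lévy process under an equivalent probability measure. We then prove global well-posedness of $dX=F(X)\,dt+G(X)\,dL$ for an arbitrary cylindrical Lévy process $L$ and fully locally monotone coefficients, including the 2D Navier–Stokes equations with gradient-dependent noise. The noise enters the hypotheses through one explicit constant, which we show is optimal for every $L$.

## 1. Introduction

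Let $U\neq\{0\}$ and $H$ be separable real Hilbert spaces, both with norm written $|\cdot|$. Let $\|\cdot\|_2$ be the norm of the Hilbert–Schmidt class $L_2(U,H)$. Fix $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions.

A *cylindrical random variable* is a continuous linear map $U\to L^0(\Omega)$. A *cylindrical Lévy process* is a family $(L(t))_{t\ge0}$ of these such that each $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is an $(\mathcal F_t)$-Lévy process. It is *weakly square-integrable* if $E|L(t)u|^2<\infty$ for all $t,u$. It is *compound Poisson of rate $\lambda$* if $L(t)u=\sum_{k\le n(t)}\xi_ku$, where $n$ is a Poisson process of rate $\lambda\geq0$ and the $\xi_k$ are i.i.d. cylindrical random variables independent of $n$.

### 1.1 Previous results

Applebaum and Riedle [1] introduced these processes. Splitting $L(t)u$ by the size of its jumps is not linear in $u$, and the absence of a linear decomposition has been regarded as the central obstacle of the theory. According to [12], such a process "does not enjoy a cylindrical version of the semimartingale decomposition". According to [4], these processes "typically admit no semimartingale or Lévy–Itô decomposition". The stochastic integral was therefore built by decoupling, by Jakubowski and Riedle [12] and Bodó and Riedle [5].

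For equations with multiplicative noise, the best previous results are as follows.

* **Variational solutions.** Kosmala and Riedle [13] treat monotone coefficients of linear growth. Their noise is either weakly square-integrable, or diagonal with independent coordinates whose characteristics satisfy a balance condition.
* **Mild solutions.** Weakly square-integrable noise is treated in [20], and canonical stable noise in [14, 6]. In 2026, Bodó, Cox, Jakubowski and Riedle [4] obtained the first theorem for arbitrary $L$, for globally Lipschitz coefficients. They note that fixed-point, Galerkin and variational methods cannot be applied directly.

### 1.2 The structure theorem

Put
$$\psi(u)=-2\log\big|E e^{iL(1)u}\big|,\qquad \sigma^2=\sigma^2(L)=\limsup_{|u|\to\infty}\frac{\psi(u)}{|u|^2}.$$
This number is always finite, by (2.2) below.

**Theorem 1.** *Let $L$ be any cylindrical Lévy process on $U$.*

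*(a) There are $b\in U$ and independent cylindrical Lévy processes $W,M,J$ such that*
$$L(t)u=t\langle b,u\rangle+W(t)u+M(t)u+J(t)u\quad\text{a.s., for all }t\geq0,\ u\in U.$$
*Here $W$ is centred Gaussian, $M$ is centred, purely discontinuous and weakly square-integrable, and $J$ is compound Poisson. The rate of $J$ can be made arbitrarily small.*

*(b) The infimum of $\sup_{|u|=1}E|W(1)u+M(1)u|^2$ over all such decompositions equals $\sigma^2(L)$.*

*(c) Let $T<\infty$ and $\kappa>\sigma^2(L)$. There is a probability $P'$, equivalent to $P$ and with bounded density, under which $(L(t))_{t\le T}$ is a weakly square-integrable cylindrical $(\mathcal F_t)$-Lévy process with $\operatorname{Var}_{P'}(L(t)u)\le\kappa t|u|^2$.*

Stochastic integrals are unchanged by an equivalent change of measure. So (c) transfers almost-sure results, such as existence, pathwise uniqueness and path regularity, from weakly square-integrable noise to arbitrary noise.

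### 1.3 Variational solutions

Let $V\subset H\subset V^*$ be a Gelfand triple with $V$ separable and reflexive. Write $\|\cdot\|$ and $\|\cdot\|_*$ for the norms of $V$ and $V^*$. Fix $p\in(1,\infty)$, with conjugate exponent $p'$.

Maps $F:V\to V^*$ and $G:V\to L_2(U,H)$ *satisfy* $\mathrm H(\kappa)$ if there are constants $\theta>0$, $C$ and $C_R$ ($R>0$) such that, for all $u,v,w\in V$:

* **(H1)** $s\mapsto\langle F(u+sv),w\rangle$ is continuous.
* **(H2)** If $|u|,|v|\le R$, then
$$2\langle F(u)-F(v),u-v\rangle+\kappa\|G(u)-G(v)\|_2^2\le C_R(1+\|u\|^p+\|v\|^p)|u-v|^2.$$
* **(H3)** $2\langle F(v),v\rangle+\kappa\|G(v)\|_2^2+\theta\|v\|^p\le C(1+|v|^2)$.
* **(H4)** If $|v|\le R$, then $\|F(v)\|_*\le C_R(1+\|v\|^{p-1})$.

Extend $F$ and $G$ by zero on $H\setminus V$. A *solution* is an adapted càdlàg $H$-valued process $X$, with paths a.s. in $L^p_{\rm loc}([0,\infty);V)$, such that in $V^*$
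$$X(t)=X_0+\int_0^tF(X(s))\,ds+\int_0^tG(X(s-))\,dL(s).\tag{1.1}$$

**Theorem 2.** *Let $L$ be any cylindrical Lévy process on $U$.*

*(a) Suppose $\mathrm H(\kappa)$ holds for some $\kappa>\sigma^2(L)$. Then (1.1) has a pathwise unique global solution for every $\mathcal F_0$-measurable $X_0:\Omega\to H$. If initial values converge in probability, the solutions converge uniformly on compact time intervals in probability.*

*(b) Suppose $0<\kappa<\sigma^2(L)$. Then there are a Gelfand triple, linear maps $F,G$ satisfying $\mathrm H(\kappa)$, and a deterministic $X_0\in V$ for which (1.1) has no solution, even up to a stopping time $\tau$ with $P(\tau>0)>0$.*

We do not decide the borderline case $\kappa=\sigma^2(L)$. Three examples illustrate the constant.

* If $L$ is $\alpha$-stable with $\alpha<2$, then $\psi$ is $\alpha$-homogeneous and $\sigma^2=0$.
* If $L$ is a genuine Lévy process in $U$, then $\sigma^2$ is the operator norm of its Gaussian covariance.
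* If $L$ has infinitely many i.i.d. coordinates of variance $s^2$, then $\sigma^2=s^2$, even when there is no Gaussian part. Indeed $\psi(u)\le s^2|u|^2$, and equality is approached by spreading $u$ evenly over many coordinates.

Part (a) does not follow from Theorem 1 and the existing theory for classical noise. That theory requires one-sided local monotonicity [16, 7], or, for the two-sided condition (H2), compactness of $V\subset H$ [21, 15]. It also uses higher moments of the jumps and smallness of gradient noise. The framework of [2] avoids the smallness conditions, but needs $p=2$, a Hilbert space $V$ and a local Lipschitz structure. Theorem 2 needs none of these.

### 1.4 Mild solutions

Let $S$ be any $C_0$-semigroup on $H$ and let $F:H\to H$ be Lipschitz. Let $G$ map $H$ into the bounded operators $U\to H$, with
$$\|S(t)G(0)\|_2\le k(t),\qquad\|S(t)(G(x)-G(y))\|_2\le k(t)|x-y|,$$
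where $k:(0,T]\to[0,\infty)$ is square-integrable. A *mild solution* is a predictable process $X$, with paths a.s. in $L^2(0,T;H)$, such that for each $t\le T$, almost surely, $\int_0^t\|S(t-s)G(X(s))\|_2^2\,ds<\infty$ and
$$X(t)=S(t)X_0+\int_0^tS(t-s)F(X(s))\,ds+\int_0^tS(t-s)G(X(s))\,dL(s).\tag{1.2}$$

**Theorem 3.** *For every cylindrical Lévy process $L$ and every $\mathcal F_0$-measurable $X_0$ there is a mild solution, unique up to modification.*

This covers the globally Lipschitz Hilbert–Schmidt setting of [4]. It also allows coefficients that are not Hilbert–Schmidt, such as pointwise multiplication.

**Origin of the methods.** Section 2 adapts to Lévy measures the Gaussian averaging and minimax arguments of Nikishin–Maurey factorization theory [18, 17]. Factorization is a classical way to make a single semimartingale square-integrable [3]. Lemma 4.2 uses the weighted Minty argument of Liu and Röckner [16].

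## 2. Proof of Theorem 1

### 2.1 The jump measure

Fix an orthonormal basis $(e_j)$ of $U$ and let $U_0$ be its linear span. Let $\mathsf E=\mathbb R^{\mathbb N}\setminus\{0\}$ with the product topology, using $\mathbb R^{\dim U}$ if $U$ is finite-dimensional. For $u\in U_0$ and $x\in\mathsf E$, put $\langle u,x\rangle=\sum_j\langle u,e_j\rangle x_j$.

Take càdlàg versions of the processes $L(\cdot)e_j$. Then $(L(t)e_j)_j$ is a càdlàg process in $\mathbb R^{\mathbb N}$ whose increments are stationary and independent of the past. Its jump measure $N$ is therefore an $(\mathcal F_t)$-Poisson random measure on $(0,\infty)\times\mathsf E$, with some intensity $dt\,\nu(dx)$; see [11, II.4]. The measure $\nu$ is finite on each set $\{|x_j|>1/k\}$, hence $\sigma$-finite. Write $\tilde N$ for the compensated measure.

For $u\in U_0$, let $W(\cdot)u$ be the Brownian part of $L(\cdot)u$, and let $q(u)=E|W(1)u|^2$. By the finite-dimensional Lévy–Itô theorem, $W$ is linear in $u$ and independent of $N$, and
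$$\psi(u)=q(u)+2\int(1-\cos\langle u,x\rangle)\,\nu(dx),\qquad u\in U_0.\tag{2.1}$$

The function $\psi$ is continuous on $U$, vanishes at $0$, and satisfies $\psi(nu)\le n^2\psi(u)$ for $n\in\mathbb N$. Given $\varepsilon>0$, choose $r$ with $\psi\le\varepsilon$ on the ball of radius $r$. Taking $n=\lceil|u|/r\rceil$ gives
$$\psi(u)\le\varepsilon+C_\varepsilon|u|^2.\tag{2.2}$$
In particular $\sigma^2<\infty$, and for each $\kappa>\sigma^2$ there is $c_\kappa$ with
$$\psi(u)\le c_\kappa+\kappa|u|^2.\tag{2.3}$$

### 2.2 Choosing the large jumps

Let $\mathcal K$ be the set of pairs
$$(s,f)=\Big(\sum_iq(u_i),\ \sum_i\langle u_i,\cdot\rangle^2\Big),$$
where $(u_i)$ is a finite family in $U_0$ with $\sum_i|u_i|^2\le1$. This set is convex, since we may concatenate two families after scaling them by $\sqrt t$ and $\sqrt{1-t}$. For $a>0$ define
$$\Phi(a)=\sup_{(s,f)\in\mathcal K}\Big[s+\int(f\wedge a)\,d\nu\Big],\qquad
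\Phi_1(a)=\sup_{u\in U_0,\,|u|=1}\Big[q(u)+\int(\langle u,x\rangle^2\wedge a)\,d\nu\Big].$$

**Lemma 2.1.** *We have $\sigma^2\le\Phi_1(a)\le\Phi(a)<\infty$. Moreover $\Phi(a)\to\sigma^2$ as $a\downarrow0$, and $\Phi(a)/a\to0$ as $a\to\infty$.*

*Proof.* Since $2(1-\cos y)\le y^2\wedge4$, formula (2.1) gives $\psi(ru)/r^2\le\Phi_1(a)$ for unit vectors $u\in U_0$ and $r^2\ge4/a$. As $U_0$ is dense and $\psi$ is continuous, $\sigma^2\le\Phi_1(a)$. Clearly $\Phi_1\le\Phi$.

Let $(s,f)\in\mathcal K$ come from $(u_i)$. Put $\gamma=\sum_ig_iu_i$ with independent standard Gaussians $g_i$. Then $E|\gamma|^2\le1$, and (2.1) gives
$$E\psi(r\gamma)=r^2s+2\int(1-e^{-r^2f/2})\,d\nu .$$
Put $c(z)=2(1-e^{-z/2})/z$. Then $0<c(z)<1$ and $c(0+)=1$. By concavity and monotonicity, $2(1-e^{-y/2})\ge c(z)(y\wedge z)$ for $y\geq0$. Hence
$$s+\int(f\wedge a)\,d\nu\le\frac{E\psi(r\gamma)}{r^2c(r^2a)}.$$

With $r^2=1/a$, (2.2) gives $\Phi(a)\le(\varepsilon a+C_\varepsilon)/c(1)$. So $\Phi$ is finite and $\Phi(a)/a\to0$ as $a\to\infty$.

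By (2.3), $\Phi(a)\le(c_\kappa r^{-2}+\kappa)/c(r^2a)$. Let $a\downarrow0$, then $r\to\infty$, then $\kappa\downarrow\sigma^2$. ∎

The next lemma replaces the truncation $f\wedge a$, which depends on $f$, by one weight that works for all $f$.

**Lemma 2.2.** *For each $a>0$ there is a Borel function $h_a:\mathsf E\to[0,1]$ such that*
$$s+\int\big[h_af+a(1-h_a)\big]\,d\nu\le\Phi(a)\qquad\text{for all }(s,f)\in\mathcal K.$$

*Proof.* The measure $\nu$ is $\sigma$-finite on a Polish space. So there are increasing compact sets $K_n$ of finite measure that cover $\mathsf E$ up to a null set. Every $f$ is continuous, hence bounded on $K_n$.

The set $\mathcal H=\{h\in L^\infty(\nu):0\le h\le1\}$ is convex and weak\* compact. Define
$$j_n(h;s,f)=s+\int_{K_n}[hf+a(1-h)]\,d\nu.$$
This function is real-valued, affine and weak\* continuous in $h$, and affine in $(s,f)$. The minimax theorem [8] applies to such functions on the product of a compact convex set and a convex set. It gives
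$$\min_{\mathcal H}\sup_{\mathcal K}j_n=\sup_{\mathcal K}\min_{\mathcal H}j_n=\sup_{\mathcal K}\Big[s+\int_{K_n}(f\wedge a)\,d\nu\Big]\le\Phi(a).$$
The sets $\{h\in\mathcal H:\sup_{\mathcal K}j_n(h;\cdot)\le\Phi(a)\}$ are thus nonempty, compact and decreasing in $n$. Take $h_a$ in their intersection and use monotone convergence. ∎

For a Borel set $A\subset\mathsf E$ put
$$\mathsf v(A)=\sup_{u\in U_0,\,|u|=1}\Big[q(u)+\int_{\mathsf E\setminus A}\langle u,x\rangle^2\,d\nu\Big].$$

**Lemma 2.3.** *For each $\kappa>\sigma^2$ there are Borel sets $A_1\supset A_2\supset\cdots$ such that $\nu(A_1)<\infty$, $\nu(A_k)\to0$, $\mathsf v(A_1)<\kappa$, and $\mathsf v(A_k)<\infty$ for all $k$.*

*Proof.* For $0<\eta<1$ let $A_{a,\eta}=\{h_a<1-\eta\}$. Lemma 2.2 gives
$$\nu(A_{a,\eta})\le\frac{\Phi(a)}{a\eta},\qquad \mathsf v(A_{a,\eta})\le\frac{\Phi(a)}{1-\eta}.$$
By Lemma 2.1, we may take $A_1=A_{a,\eta}$ with $a$ and $\eta$ small. For $k\geq2$ put $A_k=A_{k-1}\cap A_{k,1/2}$. Then $\nu(A_k)\le2\Phi(k)/k\to0$. Each $\mathsf v(A_k)$ is finite because $\mathsf v(A\cap B)\le\mathsf v(A)+\mathsf v(B)$. ∎

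### 2.3 Proof of (a) and (b)

Let $A$ be any of the sets $A_k$, and let $\lambda=\nu(A)$. For $u\in U_0$ put
$$M(t)u=\int_0^t\!\!\int_{\mathsf E\setminus A}\langle u,x\rangle\,\tilde N(ds,dx),\qquad J(t)u=\int_0^t\!\!\int_A\langle u,x\rangle\,N(ds,dx).$$
The processes $W,M,J$ are independent and linear in $u$. Since $E|W(t)u|^2+E|M(t)u|^2\le t\,\mathsf v(A)|u|^2$, both $W$ and $M$ extend continuously to $U$.

Compare with the one-dimensional Lévy–Itô decomposition of $L(\cdot)u$. The two differ only in the compensation over the sets $A\cap\{|\langle u,x\rangle|\le1\}$ and $\{|\langle u,x\rangle|>1\}\setminus A$. On both sets $\langle u,x\rangle$ is $\nu$-integrable. Hence
$$L(t)u-W(t)u-M(t)u-J(t)u=t\beta(u)$$
for a deterministic function $\beta$, which is linear on $U_0$.

The event $\{N((0,1]\times A)=0\}$ has probability $e^{-\lambda}>0$. On it, $\beta(u)=(L(1)-W(1)-M(1))u$, which tends to $0$ in probability as $u\to0$. So $\beta=\langle b,\cdot\rangle$ for some $b\in U$. It follows that $J$ also extends continuously to $U$. Independence and the Lévy property pass to the extensions.

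If $\lambda=0$, then $J=0$. Otherwise, the atoms of $N$ in $A$ occur at the jump times of a Poisson process $n$ of rate $\lambda$, with i.i.d. marks $x^{(k)}$ independent of $n$. Put $\xi_ku=\langle u,x^{(k)}\rangle$. The law of $\xi_ku$ is that of $J(1)u$ conditioned on $n(1)=1$. So $\xi_k$ extends to a cylindrical random variable, and $J(t)u=\sum_{k\le n(t)}\xi_ku$ on $U$. Since $\nu(A_k)\to0$, this proves (a).

The choice $A=A_1$ shows that the infimum in (b) is at most $\sigma^2$. Conversely, take any decomposition as in (a), with $J$ of rate $\lambda$. Independence and $2(1-\cos y)\le y^2\wedge4$ give
$$\psi(u)\le E|W(1)u+M(1)u|^2+4\lambda.$$
Dividing by $|u|^2$ and letting $|u|\to\infty$ proves (b).

### 2.4 Proof of (c)

Take the sets of Lemma 2.3. Choose $\varepsilon_k\in(0,1]$ with $\mathsf v(A_1)+\sum_k\varepsilon_k\mathsf v(A_{k+1})\le\kappa$. Let $h=\varepsilon_k$ on $A_k\setminus A_{k+1}$, and $h=1$ elsewhere. Put $\nu'=h\nu$. Since $\bigcap_kA_k$ is null,
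$$q(u)+\int\langle u,x\rangle^2\,d\nu'\le\kappa|u|^2,\qquad u\in U_0.\tag{2.4}$$

We have $0<h\le1$ and $h=1$ outside $A_1$. So the process
$$\mathcal E_t=\exp\Big(t\int(1-h)\,d\nu\Big)\prod_{\text{atoms }(s,x)\text{ of }N,\ s\le t}h(x)$$
has only finitely many nontrivial factors. It is a strictly positive martingale, bounded on $[0,T]$, and is the stochastic exponential of $\int(h-1)\,d\tilde N$.

Put $P'=\mathcal E_T\cdot P$. By Girsanov's theorem [11, III.3], under $P'$ and on $[0,T]$, the measure $N$ is an $(\mathcal F_t)$-Poisson random measure of intensity $dt\,\nu'(dx)$. The process $W$ remains $(\mathcal F_t)$-Brownian with covariance $q$.

Let $\tilde N'=N-dt\,\nu'$. The decomposition with $A=A_1$ becomes
$$L(t)u=t\langle b',u\rangle+W(t)u+\int_0^t\!\!\int_{\mathsf E}\langle u,x\rangle\,\tilde N'(ds,dx),\qquad u\in U_0,\tag{2.5}$$
where $\langle b',u\rangle=\langle b,u\rangle+\int_{A_1}\langle u,x\rangle\,d\nu'$. This functional is bounded, by (2.4) and Cauchy–Schwarz. Assertion (c) follows on $U_0$ from (2.4) and (2.5), and on $U$ by continuity. ∎

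**Remark.** The geometry of $U$ was used only in the bound $E|\gamma|^2\le1$. Replace $(e_j)$ by a linearly independent sequence with dense span. The same proof then gives (a), with $b\in U^*$, and (c) for large $\kappa$, whenever $U$ is a separable Banach space of type 2.

## 3. Stochastic calculus

Fix $T<\infty$ and $\kappa_0>\sigma^2$. In Sections 3, 4 and 6 we work under the measure $P'$ of Theorem 1(c) for $\kappa_0$, and we drop all primes.

Gram–Schmidt orthogonalization gives $W(t)u=\sum_{i\in I}\langle w_i,u\rangle\beta_i(t)$. Here $I$ is countable, $w_i\in U$, and the $\beta_i$ are independent standard Brownian motions.

Let $\mathcal G=\ell^2(I;H)\oplus L^2(\nu;H)$, viewed as a space of functions on $I\sqcup\mathsf E$. For predictable $Z$ with paths in $L^2(0,T;\mathcal G)$, put
$$(Z\cdot\mathfrak m)(t)=\sum_i\int_0^tZ(s,i)\,d\beta_i(s)+\int_0^t\!\!\int_{\mathsf E}Z(s,x)\,\tilde N(ds,dx).$$
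This is a locally square-integrable $H$-valued martingale with predictable bracket $\int_0^t\|Z\|_{\mathcal G}^2\,ds$. By Lenglart's inequality, with all limits in probability,
$$\int_0^T\|Z_n\|^2_{\mathcal G}\,ds\to0\quad\Longrightarrow\quad\sup_{t\le T}|Z_n\cdot\mathfrak m|\to0\ \text{ and }\ [Z_n\cdot\mathfrak m]_T\to0.\tag{3.1}$$

Suppose $B\in L_2(U,H)$ vanishes on all but finitely many $e_j$. Put $(\Gamma B)(i)=Bw_i$ and $(\Gamma B)(x)=\sum_jx_jBe_j$. Summing (2.4) over $u=B^*y$, with $y$ running through an orthonormal basis of $H$, gives
$$\|\Gamma B\|_{\mathcal G}^2\le\kappa_0\|B\|_2^2.\tag{3.2}$$
So $\Gamma$ extends to $L_2(U,H)$. For predictable $\Psi$ with $\int_0^T\|\Psi\|_2^2\,ds<\infty$ a.s., set
$$\int_0^t\Psi\,dL=\int_0^t\Psi b\,ds+(\Gamma\Psi\cdot\mathfrak m)(t).\tag{3.3}$$

By (2.5), this is the usual integral when $\Psi$ is a step process. By (3.1), it is the unique extension of that integral which is continuous in probability. It therefore does not depend on the choice of $P'$, and it agrees with the integral of [5].

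**Itô's formula** (Gyöngy and Šiška [10, Theorem 2.1], applied with the spaces $V$ and $H$). Let $\bar X,Y,D$ be progressively measurable, with paths in $L^p(0,T;V)\cap L^2(0,T;H)$, $L^{p'}(0,T;V^*)$ and $L^2(0,T;H)$ respectively. Let $M=Z\cdot\mathfrak m$, and let $X(0)$ be $H$-valued and $\mathcal F_0$-measurable. Suppose that
$$X(t):=X(0)+\int_0^t(Y+D)\,ds+M(t)$$
equals $\bar X$ for a.e. $(t,\omega)$. Then $X$ is a.s. càdlàg in $H$, and
$$|X(t)|^2=|X(0)|^2+2\int_0^t\langle Y+D,X\rangle\,ds+2\int_0^t\langle X_-,dM\rangle+[M]_t.\tag{3.4}$$
The last two terms sum to $\int_0^t\|Z\|_{\mathcal G}^2\,ds+\mathcal M(t)$, where $\mathcal M$ is a local martingale with $\mathcal M(0)=0$ and
$$\Delta\mathcal M=|X_-+\Delta M|^2-|X_-|^2\ge-|X_-|^2.\tag{3.5}$$

**Remark 3.1.** Suppose that on a stochastic interval $[0,\tau)$ we have $M=Z^0\cdot\mathfrak m+\int_0^\cdot D^0\,ds$, with $D^0\in L^1(0,T;H)$. Then (3.4) holds on $[0,\tau)$ with $(D+D^0,Z^0)$ in place of $(D,Z)$. This is because its last two terms are uniform limits in probability of Riemann sums formed from the paths of $X$ and $M$.

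## 4. Proof of Theorem 2(a)

It suffices to work on $[0,T]$. Write $\kappa=\kappa_0+2\delta$ with $\kappa_0>\sigma^2$ and $\delta>0$.

Only second moments of the noise are available, and they do not control the constants $C_R$. We therefore truncate the noise so that the Galerkin approximations are bounded in $H$ by a deterministic constant. We then remove the truncation using estimates in probability.

### 4.1 The coefficients

**Lemma 4.1.** *The map $G$ is continuous on $V$, and $F$ is norm-to-weak continuous on $V$. For each $R$ there is a function $\rho_R(v)=K_R(1+\|v\|^p)$ such that, whenever $|u|,|v|\le R$,*
$$\|G(v)\|_2^2\le\rho_R(v),\tag{4.1}$$
$$2\langle F(u)-F(v),u-v\rangle+\kappa\|G(u)-G(v)\|_2^2\le\rho_R(v)|u-v|^2.\tag{4.2}$$

Thus coercivity makes the two-sided condition (H2) one-sided on balls of $H$.

*Proof.* Bound (4.1) follows from (H3) and (H4).

Let $m(u,v)$ be the left side of (4.2), and expand it. By (H3), the diagonal terms sum to at most $-\theta\|u\|^p+2C(1+R^2)$. The cross terms are
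$$-2\langle F(u),v\rangle-2\langle F(v),u\rangle-2\kappa\langle G(u),G(v)\rangle.$$
By (H4), (4.1) and Young's inequality, they are at most $\frac\theta2\|u\|^p+K(1+\|v\|^p)$, with $K$ depending on $R$. After enlarging $K$,
$$m(u,v)\le-\tfrac\theta2\|u\|^p+K(1+\|v\|^p).$$
If $\|u\|^p\ge(2K/\theta)(1+\|v\|^p)$, then $m(u,v)\le0$. Otherwise (H2) gives (4.2).

Now let $u_k\to u$ in $V$. By (H4), $F(u_k)$ is bounded, so (4.2) gives $G(u_k)\to G(u)$. Any weak cluster point $y$ of $F(u_k)$ satisfies $2\langle y-F(v),u-v\rangle\le\rho_R(v)|u-v|^2$ for $R>\max(|u|,|v|)$. Put $v=u-\varepsilon w$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. By (H1), $\langle y-F(u),w\rangle\le0$ for all $w$, so $y=F(u)$. ∎

For $n\in\mathbb N$, let $\pi_n$ be the radial projection of $H$ onto the ball of radius $n$. Let $\chi_n(v)=1\wedge(n+1-|v|)^+$. Both maps are 1-Lipschitz. Put $\pi_\infty=\mathrm{id}$ and $\chi_\infty=1$. Define
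$$F_n(v)=F(v)+\pi_n(G(v)b),\qquad
B_n(v)=\begin{cases}\chi_n(v)\,\Gamma G(v)&\text{on }I,\\ \chi_n(v)\,\pi_n\circ\Gamma G(v)&\text{on }\mathsf E,\end{cases}$$
and consider
$$X(t)=X(0)+\int_0^tF_n(X)\,ds+(B_n(X_-)\cdot\mathfrak m)(t).\tag{$E_n$}$$
By (3.3), equation $(E_\infty)$ is (1.1).

By (3.2), we have $\|B_n(v)\|_{\mathcal G}^2\le\kappa_0\|G(v)\|_2^2$ and
$$\|B_n(u)-B_n(v)\|_{\mathcal G}\le\sqrt{\kappa_0}\,\big(\|G(u)-G(v)\|_2+|u-v|\,\|G(v)\|_2\big).$$
Apply Young's inequality, and enlarge $C$ and $K_R$ independently of $n\le\infty$. We obtain
$$2\langle F_n(v),v\rangle+\|B_n(v)\|_{\mathcal G}^2+\delta\|G(v)\|_2^2+\theta\|v\|^p\le C(1+|v|^2),\tag{4.3}$$
and, for $|u|,|v|\le R$,
$$2\langle F_n(u)-F_n(v),u-v\rangle+\|B_n(u)-B_n(v)\|_{\mathcal G}^2\le\rho_R(v)|u-v|^2.\tag{4.4}$$

### 4.2 The truncated equation

**Lemma 4.2.** *If $n<\infty$ and $|X(0)|\le n$, then $(E_n)$ has a solution.*

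*Proof.* Choose $H$-orthonormal vectors $f_j\in V$ whose span is dense in $V$. Put $P_my=\sum_{j\le m}\langle y,f_j\rangle f_j$. Consider the finite-dimensional equation with coefficients $P_mF_n$, $P_mB_n$ and initial value $P_mX(0)$. Its coefficients are continuous by Lemma 4.1, locally monotone by (4.4), and coercive by (4.3). Under these conditions it has a unique global solution $X^m$, by Gyöngy and Krylov [9].

*A deterministic bound.* Apply the finite-dimensional Itô formula to $\phi(t,X^m(t))$, where
$$\phi(t,x)=\Big(\big[e^{-Ct}(1+|x|^2)-1-(2n+1)^2\big]^+\Big)^3.$$
Every term involving $B_n$ vanishes, for the following reasons.

* If $|X^m_-|\ge n+1$, then $B_n(X^m_-)=0$.
* If $|X^m_-|<n+1$, then $\phi$ vanishes near $X^m_-$. It also vanishes at every point reachable by a jump, since jumps have size at most $n$.

The remaining drift is nonpositive by (4.3). Hence $\phi(t,X^m(t))=0$. So $|X^m(t)|\le R_0$ for a constant $R_0$ independent of $m$, $t$ and $\omega$.

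*Weak limits.* By Itô's formula and (4.3), $\sup_mE\int_0^T\|X^m\|^p\,dt<\infty$. Let $\Omega_T=\Omega\times[0,T]$ carry the predictable $\sigma$-field. By (H4) and (4.1), along a subsequence,
$$X^m_-\rightharpoonup\bar X\ \text{ in }L^p(\Omega_T;V),\qquad F_n(X^m_-)\rightharpoonup Y\ \text{ in }L^{p'}(\Omega_T;V^*),\qquad B_n(X^m_-)\rightharpoonup Z\ \text{ in }L^2(\Omega_T;\mathcal G).$$
The first convergence also holds weak\* in $L^\infty(\Omega_T;H)$, and $|\bar X|\le R_0$.

Put $X=X(0)+\int_0^\cdot Y\,ds+Z\cdot\mathfrak m$. Both integrals are bounded linear maps, hence weakly continuous. Testing against the $f_j$ shows that $X=\bar X$ a.e., and that $X^m(T)\rightharpoonup X(T)$ in $L^2(\Omega;H)$. So $X$ is càdlàg in $H$ and satisfies (3.4).

*Identification.* Put $R=R_0+1$. Take $\varphi\in L^p(\Omega_T;V)$ with $|\varphi|\le R$. Write $\rho=\rho_R(\varphi)$ and $w(t)=\exp(-\int_0^t\rho\,ds)$. By Itô's formula and then (4.4),
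$$\begin{aligned}E\,w(T)|X^m(T)|^2-E|X(0)|^2
&\le E\int_0^Tw\big[2\langle F_n(X^m),X^m\rangle+\|B_n(X^m)\|_{\mathcal G}^2-\rho|X^m|^2\big]dt\\
&\le E\int_0^Tw\big[2\langle F_n(X^m),\varphi\rangle+2\langle F_n(\varphi),X^m-\varphi\rangle\\
&\qquad+2\langle B_n(X^m),B_n(\varphi)\rangle-\|B_n(\varphi)\|_{\mathcal G}^2-2\rho\langle X^m,\varphi\rangle+\rho|\varphi|^2\big]dt.\end{aligned}$$
The last expression passes to the weak limits. By weak lower semicontinuity and (3.4), the lower limit of the left side is at least
$$E\,w(T)|X(T)|^2-E|X(0)|^2=E\int_0^Tw\big[2\langle Y,\bar X\rangle+\|Z\|_{\mathcal G}^2-\rho|\bar X|^2\big]dt.$$
Therefore
$$E\int_0^Tw\big[2\langle Y-F_n(\varphi),\bar X-\varphi\rangle+\|Z-B_n(\varphi)\|_{\mathcal G}^2-\rho|\bar X-\varphi|^2\big]dt\le0.$$

The choice $\varphi=\bar X$ gives $Z=B_n(\bar X)$. Next take $\varphi=\bar X-\varepsilon\zeta$, where $\zeta\in L^\infty(\Omega_T;V)$ and $|\zeta|\le1$. Drop the nonnegative middle term, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Dominated convergence gives
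$$E\int_0^Te^{-\int_0^t\rho_R(\bar X)ds}\,\langle Y-F_n(\bar X),\zeta\rangle\,dt\le0.$$
As $\zeta$ is arbitrary, $Y=F_n(\bar X)$. ∎

### 4.3 Estimates in probability

Call a sequence $(X^k)$ *admissible* if $X^k$ solves $(E_{n_k})$, the indices $n_k\in\mathbb N\cup\{\infty\}$ tend to $\infty$, and $|X^k(0)|$ is bounded in probability.

**Lemma 4.3.** *Let $(X^k)$ be admissible. Then*
$$\sup_{t\le T}|X^k(t)|^2+\int_0^T\big(\|X^k\|^p+\|G(X^k)\|_2^2\big)\,dt$$
*is bounded in probability. Moreover, there are stopping times $\tau_k$ and progressively measurable processes $D^k$, with $P(\tau_k\le T)\to0$ and $\int_0^T|D^k|\,dt\to0$ in probability, such that for $t<\tau_k$*
$$X^k(t)=X^k(0)+\int_0^t\big(F(X^k)+G(X^k)b+D^k\big)\,ds+\big(\Gamma G(X^k_-)\cdot\mathfrak m\big)(t).\tag{4.5}$$

*Proof.* We drop the index $k$. By (3.4) and (4.3),
$$e^{-Ct}(1+|X(t)|^2)+\int_0^te^{-Cs}\big(\theta\|X\|^p+\delta\|G(X)\|_2^2\big)\,ds\le1+|X(0)|^2+\int_0^te^{-Cs}\,d\mathcal M.$$
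The right side is a nonnegative local martingale. Its supremum exceeds $r$ with probability at most $E\big[1\wedge\frac{1+|X(0)|^2}{r}\big]$. This proves the first claim.

If $n=\infty$, take $\tau=\infty$ and $D=0$. Otherwise put $g=\Gamma G(X_-)$. Let $\tau$ be the first time $t\le T$ at which $|X(t)|>n$, or at which $N$ has an atom $(t,x)$ with $|g(t,x)|>n$. Set $\tau=\infty$ if there is no such time.

The number of these atoms has compensator at most $\kappa_0n^{-2}\int_0^T\|G(X)\|_2^2\,dt$. So the first claim and Lenglart's inequality give $P(\tau_k\le T)\to0$.

Before $\tau$ we have $\chi_n(X_-)=1$. Since $|g-\pi_ng|\le|g|^2/n$, the function $g-\pi_ng$ is $ds\,d\nu$-integrable. It vanishes at all atoms before $\tau$. Hence, on $[0,\tau)$,
$$B_n(X_-)\cdot\mathfrak m=g\cdot\mathfrak m+\int_0^\cdot\!\!\int_{\mathsf E}(g-\pi_ng)\,d\nu\,ds.\tag{4.6}$$
Thus (4.5) holds with
$$D=\pi_n(G(X_-)b)-G(X_-)b+\int_{\mathsf E}(g-\pi_ng)\,d\nu.$$
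Finally, $|D|\le n^{-1}(|b|^2+\kappa_0)\|G(X_-)\|_2^2$. ∎

By (4.6) and Remark 3.1, Itô's formula applies to the representation (4.5) before $\tau_k$. It also applies to the difference of two such representations.

**Lemma 4.4.** *Let $(X^k)$ and $(\tilde X^k)$ be admissible, with $X^k(0)-\tilde X^k(0)\to0$ in probability. Then*
$$\Xi_k:=\sup_{t\le T}|X^k-\tilde X^k|^2+\int_0^T\|G(X^k)-G(\tilde X^k)\|_2^2\,dt\to0\quad\text{in probability.}$$

*Proof.* Fix $R,\eta>0$. Put $y=X^k-\tilde X^k$ and $\Theta=G(X^k_-)-G(\tilde X^k_-)$, and let
$$\xi(t)=|y(0)|^2+4R\int_0^t|D^k-\tilde D^k|\,ds.$$
Let $\tau$ be the minimum of $\tau_k$, $\tilde\tau_k$, the first time that $|X^k|\vee|\tilde X^k|>R$, and the first time that $\xi\ge\eta$. Put
$$w(t)=\exp\Big(-\int_0^t\big(\rho_R(\tilde X^k)+|b|^2/\delta\big)\,ds\Big).$$

We have
$$2\langle\Theta b,y\rangle+\|\Gamma\Theta\|_{\mathcal G}^2\le(\kappa-\delta)\|\Theta\|_2^2+|b|^2|y|^2/\delta.$$
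So Itô's formula and (4.2) give, for $t<\tau$,
$$w(t)|y(t)|^2+\delta\int_0^tw\|\Theta\|_2^2\,ds\le\Lambda(t):=\eta+\int_0^{t\wedge\tau}w\,d\mathcal M,$$
where $\mathcal M$ is formed from $y_-$ and $\Gamma\Theta\cdot\mathfrak m$.

If $0<\tau\le T$, then $\Lambda(\tau-)\ge w(\tau)|y(\tau-)|^2$, so $\Lambda(\tau)\ge0$ by (3.5). Thus $\Lambda$ is a nonnegative local martingale, and $P(\sup\Lambda\ge r)\le\eta/r$ for every $r>0$.

On the event where $\tau>T$ and $\int_0^T\|\tilde X^k\|^p\,dt\le R$, the weight $w$ is bounded below by a positive constant independent of $k$ and $\eta$. Hence, for a constant $c_R$ and every $\varepsilon>0$,
$$P(\Xi_k>\varepsilon)\le\frac{c_R\,\eta}{\varepsilon}+P(\tau\le T)+P\Big(\int_0^T\|\tilde X^k\|^p\,dt>R\Big).$$
Let $k\to\infty$, then $\eta\downarrow0$, then $R\to\infty$, and use Lemma 4.3. ∎

Applying Lemma 4.4 to solutions of $(E_\infty)$ gives pathwise uniqueness and continuous dependence on the initial value.

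### 4.4 Existence

Let $X^n$ solve $(E_n)$ with $X^n(0)=\pi_nX_0$. By Lemma 4.4, the pair $(X^n,G(X^n_-))$ is Cauchy in probability.

So there are an adapted càdlàg process $X$, a predictable process $\Psi$, and a subsequence along which the following hold almost surely:

* $X^n\to X$ uniformly in $H$;
* $G(X^n_-)\to\Psi$ in $L^2(0,T;L_2(U,H))$;
* $\int_0^\cdot G(X^n_-)\,dL\to\int_0^\cdot\Psi\,dL$ uniformly;
* $\int_0^T|D^n|\,dt\to0$, and $\tau_n>T$ for all large $n$.

By Lemma 4.3 and Fatou's lemma, along any deterministic subsequence,
$$\liminf_n\int_0^T\|X^n\|^p\,dt<\infty\quad\text{a.s.}\tag{4.7}$$
So for almost every $\omega$ there is a further subsequence, depending on $\omega$, along which $X^n\rightharpoonup X$ in $L^p(0,T;V)$. By (H4), we may also assume $F(X^n)\rightharpoonup Y$ in $L^{p'}(0,T;V^*)$. Then (4.5) gives
$$X(t)=X_0+\int_0^tY\,ds+\int_0^t\Psi\,dL.\tag{4.8}$$
This identity determines $Y$ as the derivative of an adapted continuous process. So $Y$ does not depend on the subsequence, and it has a predictable version.

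Write (3.4) at time $T$ for (4.5), on the event $\{\tau_n>T\}$, and also for (4.8). By the convergences above and (3.1), every term not involving $F$ converges in probability to its counterpart. Along a further deterministic subsequence, therefore,
$$\int_0^T\langle F(X^n),X^n\rangle\,dt\to\int_0^T\langle Y,X\rangle\,dt\quad\text{a.s.}$$

Fix $\omega$ outside a null set, and use (4.7) to extract a weakly convergent subsequence again. Take $R\ge1+\sup_{n,t}|X^n(t)|$. Let $\varphi\in L^p(0,T;V)$ satisfy $|\varphi|\le R$. Integrate (4.2) with $(u,v)=(X^n,\varphi)$ and pass to the limit:
$$\int_0^T\big[2\langle Y-F(\varphi),X-\varphi\rangle+\kappa\|\Psi-G(\varphi)\|_2^2\big]\,dt\le\int_0^T\rho_R(\varphi)|X-\varphi|^2\,dt.$$
The choice $\varphi=X$ gives $\Psi=G(X)$ a.e. The choice $\varphi=X-\varepsilon\zeta$ gives $Y=F(X)$ a.e., exactly as in Lemma 4.2. Hence (4.8) is (1.1). ∎

## 5. Proof of Theorem 2(b)

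We work under the original measure $P$. Choose $c>0$ with $\kappa c^2<2<\sigma^2c^2$. By Lemma 2.1 there are unit vectors $u_k\in U_0$ such that
$$m_k:=q(u_k)+\int\big(\langle u_k,x\rangle^2\wedge k^{-2}\big)\,d\nu\longrightarrow\sigma^2.$$

We adapt the classical Fourier-mode example for the Gaussian parabolicity condition. Let $H=\ell^2(\mathbb N;\mathbb C)$, viewed as a real Hilbert space. Let $V$ be the subspace with norm $\|v\|^2=\sum_kk|v_k|^2<\infty$. Define
$$F(v)=(-kv_k)_k,\qquad G(v)u=\big(ic\sqrt k\,\langle u,u_k\rangle v_k\big)_k,\qquad X_0=(e^{-\sqrt k})_k.$$
Then $\langle F(v),v\rangle=-\|v\|^2$ and $\|G(v)\|_2^2=c^2\|v\|^2$. So $\mathrm H(\kappa)$ holds with $p=2$ and $\theta=2-\kappa c^2$.

Suppose $X$ is a solution up to $\tau$. Choose $t>0$ with $P(\tau>t)>0$, and put $\ell_k=L(\cdot)u_k$. The coordinates of $X$ satisfy
$$dX_k=-kX_k\,ds+ic\sqrt k\,X_k(s-)\,d\ell_k.$$
By Itô's formula,
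$$d|X_k|^2=|X_k(s-)|^2\big(-2k\,ds+c^2k\,d[\ell_k]\big).$$
Thus, on $\{\tau>t\}$,
$$|X_k(t)|^2=\exp\big(-2\sqrt k-2kt+c^2k\,q(u_k)\,t\big)\prod_{s\le t}\big(1+c^2k\,(\Delta\ell_k(s))^2\big).$$

Put $\Sigma_k=q(u_k)t+\sum_{s\le t}\big((\Delta\ell_k(s))^2\wedge k^{-2}\big)$. Its mean is $tm_k$ and its variance is at most $tm_k/k^2$. So $\Sigma_k\to\sigma^2t$ in probability.

The inequality $\log(1+z)\ge(z\wedge z_0)/(1+z_0)$ holds for $z,z_0\geq 0$. With $z_0=c^2/k$ it gives, on $\{\tau>t\}$,
$$\frac1k\log|X_k(t)|^2\ge-\frac2{\sqrt k}-2t+\frac{c^2\,\Sigma_k}{1+c^2/k}.$$
The right side converges in probability to $(c^2\sigma^2-2)t>0$. Hence $|X_k(t)|\to\infty$ in probability on $\{\tau>t\}$. This contradicts $X(t)\in\ell^2$. ∎

## 6. Proof of Theorem 3

After Theorem 1(c), the classical fixed-point argument applies; compare [19, Chapter 9].

Multiply $P'$ by a constant multiple of $(1+|X_0|^2)^{-1}$. This density is $\mathcal F_0$-measurable, so the conclusions of Theorem 1(c) persist. Now $E|X_0|^2<\infty$. By (3.2) and (3.3),
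$$E\Big|\int_0^t\Psi\,dL\Big|^2\le2(T|b|^2+\kappa_0)\,E\int_0^t\|\Psi\|_2^2\,ds.\tag{6.1}$$

Let $\mathcal X$ be the Banach space of adapted elements of $C([0,T];L^2(\Omega;H))$. Its elements have predictable versions. Let $\mathcal TX$ denote the right side of (1.2).

For $t\ge\varepsilon$ we have $S(t)G(x)=S(t-\varepsilon)S(\varepsilon)G(x)$. So $(t,x)\mapsto S(t)G(x)$ is continuous from $[\varepsilon,T]\times H$ into $L_2(U,H)$, with uniform linear growth in $x$. By dominated convergence, the part of the stochastic convolution over $s\le t-\varepsilon$ is mean-square continuous in $t$. The remaining part has second moment $O(\int_0^\varepsilon k^2)$, uniformly in $t$. Hence $\mathcal T$ maps $\mathcal X$ into itself.

By (6.1), with $K=\mathrm{const}\cdot(1+k^2)\in L^1(0,T)$,
$$E|\mathcal TX(t)-\mathcal T\tilde X(t)|^2\le\int_0^tK(t-s)\,E|X(s)-\tilde X(s)|^2\,ds.$$
Choose $\lambda$ with $\int_0^Te^{-\lambda s}K(s)\,ds<1$. Then $\mathcal T$ is a contraction for the norm $\sup_t\big(e^{-\lambda t}E|X(t)|^2\big)^{1/2}$. Its fixed point is a mild solution.

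For uniqueness, let $X$ and $\tilde X$ be any two mild solutions. Put
$$\tau_R=\inf\Big\{t:\int_0^t|X-\tilde X|^2\,ds\ge R\Big\},\qquad d(t)=E\big[1_{\{t<\tau_R\}}|X(t)-\tilde X(t)|^2\big].$$
Then $d\in L^1(0,T)$, and (6.1) gives $d\le K*d$. Integrating against $e^{-\lambda t}$ shows that $d=0$ a.e. The inequality $d\le K*d$ then gives $d=0$ everywhere. Let $R\to\infty$. ∎

## 7. Examples

In all three examples, $L$ is an arbitrary cylindrical Lévy process.

**Lipschitz noise.** Suppose $F$ satisfies (H1)–(H4) with $G=0$. This includes the $p$-Laplace, porous medium, Burgers and Cahn–Hilliard drifts in the settings of [16, 21]. If $G:H\to L_2(U,H)$ is Lipschitz, then $\mathrm H(\kappa)$ holds for every $\kappa$. So (1.1) is well posed with no condition on $L$.

**Two-dimensional Navier–Stokes equations.** Let $\mathcal O\subset\mathbb R^2$ be any open set. Let $H$ and $V$ be the closures of the divergence-free test fields in $L^2$ and $H^1$. Let $F(v)=\mu\Delta v-(v\cdot\nabla)v$ in weak form, with $\mu>0$.

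Then $\langle F(v),v\rangle=-\mu|\nabla v|^2$. Ladyzhenskaya's inequality gives $\|F(v)\|_*\le C(1+|v|)\|v\|$ and
$$2\langle F(u)-F(v),u-v\rangle\le-(2\mu-\varepsilon)|\nabla(u-v)|^2+C_\varepsilon\|v\|^2|u-v|^2.$$
Suppose that
$$\|G(u)-G(v)\|_2^2\le\gamma|\nabla(u-v)|^2+C|u-v|^2.$$
Theorem 2 gives global well-posedness whenever $\gamma\,\sigma^2(L)<2\mu$. For $\alpha$-stable cylindrical noise, gradient-dependent coefficients of any size are therefore allowed.

**The multiplicative heat equation.** Let $U=H=L^2(0,1)$ and let $S$ be the Dirichlet heat semigroup. Let $G(x)u=(g\circ x)\,u$, with $g:\mathbb R\to\mathbb R$ bounded and Lipschitz. The Gaussian bound on the heat kernel gives $k(t)=Ct^{-1/4}$. By Theorem 3, the equation $dX=\partial_\xi^2X\,dt+g(X)\,dL$ has a unique mild solution.
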